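\documentclass{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{rk}[defn]{Remark}
\newtheorem{example}[defn]{Example}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newcommand{\CC}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ii}{\tfrac{\sqrt{-1}}{2\pi}}
\newcommand{\jet}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Met}{Met}
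\DeclareMathOperator{\GL}{GL}

\title{A Hitchin--Kobayashi correspondence for unstable Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A filtration of a Higgs bundle and a choice of weights determine a deformation of Hitchin's equation. The known Hitchin--Kobayashi correspondences for this equation need the weights to increase. This makes the Donaldson functional convex, but it excludes the Harder--Narasimhan (HN) filtration of every unstable Higgs bundle. We treat arbitrary weights, on projective manifolds of any dimension. The functional is bounded below, or coercive modulo automorphisms, exactly when the Higgs bundle is semistable, or polystable, with respect to jets of subsheaves. In the second case a minimising solution exists. An example of rank four shows that subsheaves alone do not suffice. On a curve we deduce that every Higgs bundle carries a minimising solution for suitable weights near its HN type. For such weights, and under the stabiliser hypotheses of Non-Reductive GIT, we prove that solutions exist precisely on slope polystable objects and are unique up to automorphisms.
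\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Unstable Higgs bundles}
Polystable Higgs bundles can be described in two ways: as the points of a GIT quotient \cite{Nit}, and as the solutions of Hitchin's equation \cite{Hit,Sim}. Hamilton \cite{Ham} studied the instability stratifications of the stack of Higgs bundles with a view to classifying unstable objects as well. Non-Reductive GIT has since carried the first description over to unstable strata, under hypotheses on unipotent stabilisers \cite{Jac,HJ,Mod,HHJ,CM}. This paper is about the second description.

Let $(E,\phi)$ be an $L$-twisted Higgs bundle on a polarised projective manifold $X$. Fix a filtration
$$0=E^0\subset E^1\subset\dots\subset E^s=E$$
by saturated subsheaves, with quotients $E_i=E^i/E^{i-1}$ of ranks $r_i>0$. We do not require $\phi$ to preserve it, so both the HN and the bundle HN filtrations of \cite{Ham} are allowed. A \emph{weight} is a vector $\tau\in\mathbb R^s$ with $\sum r_i\tau_i=\deg E$. Given a Hermitian metric $h$, let $\pi_i$ be the orthogonal projection onto $E^i\cap(E^{i-1})^\perp$, and let $K_h$ be the sum of the mean curvature and $[\phi,\phi^*]$. The \emph{$\tau$-Hitchin equation} is
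\begin{equation}\label{eq:hitchin}
K_h=\tau_1\pi_1+\dots+\tau_s\pi_s .
\end{equation}
Its solutions are the critical points of a Donaldson functional $\cM_\tau$.

If $\tau_1\le\dots\le\tau_s$ then $\cM_\tau$ is convex. In this range Hitchin--Kobayashi correspondences are known for extensions \cite{BGP,DUW}, extensions of Higgs bundles \cite{BG}, filtrations \cite{AGP} and bundles with parabolic structure group \cite{GR}. For the HN filtration of an unstable Higgs bundle, however, the Chern--Weil formula shows that a solution forces $\tau_1\ge\mu(E_1)>\mu(E_s)\ge\tau_s$. So none of these results applies.

\subsection*{The correspondence for arbitrary weights}
Write $E\jet N=E\otimes(t^{-N}\CC[t]/\CC[t])\cong E^{\oplus N}$ and $E\jet\infty=\bigcup_N E\jet N$. Let $\mathfrak a$ be the algebra of endomorphisms of $(E,\phi)$ preserving the filtration, and let $\Aut$ be its group of units.

\begin{defn}[Jet subsheaves and $\tau$-stability]
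A \emph{jet subsheaf} is a saturated subsheaf $Z$ of some $E\jet N$ which is preserved by $\phi$ and by $t$. It is a \emph{product} if it is the kernel of an element of $\mathfrak a[t]$ acting on $E\jet\infty$. Let $Z_i\subseteq E_i\jet N$ be the graded pieces of the induced filtration of $Z$, and set
$$\deg_\tau Z=\deg Z-\sum_i\tau_i\rank Z_i .$$
We call $(E,\phi)$ \emph{$\tau$-semistable} if $\deg_\tau Z\le0$ for all $Z$. We call it \emph{$\tau$-polystable} if moreover equality holds only for products.
\end{defn}

The case $N=1$ is the usual slope condition. Fix a metric $h_0$, and let $\bar d(h)$ be the $L^1$ distance from $h$ to the $\Aut$-orbit of $h_0$.

\begin{mainthm}[The correspondence for arbitrary weights]\label{thmA}
For every filtered Higgs bundle as above and every weight $\tau$:
\begin{enumerate}[(i)]
\item $\cM_\tau$ is bounded below if and only if $(E,\phi)$ is $\tau$-semistable;
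\item $\cM_\tau\ge\delta\bar d-C$ for some $\delta,C>0$ if and only if $(E,\phi)$ is $\tau$-polystable;
\item if $(E,\phi)$ is $\tau$-polystable, then $\cM_\tau$ attains its infimum at a solution of \eqref{eq:hitchin}, which lies in $W^{2,p}$ for all $p<\infty$ and is smooth wherever the $E^i$ are subbundles;
\item as $\tau$ ranges over a bounded set, $\tau$-semistability and $\tau$-polystability can be tested on a fixed finite set of jet subsheaves.
\end{enumerate}
\end{mainthm}

There is no hypothesis on the weights or on the group $\Aut$, which need not be reductive. Jets are really needed: Example \ref{ex} is a Higgs bundle of rank four which, with its HN filtration, is slope stable for $\tau$, but has $\inf\cM_\tau=-\infty$.

\subsection*{The HN strata on a curve}
Now let $X$ be a curve and $L$ a line bundle, as in \cite{Ham}. The HN filtration of any Higgs bundle can be refined so that its quotients are stable. The next result therefore applies to every point of the stack.

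\begin{mainthm}[Filtrations with stable quotients]\label{thmB}
Suppose that $\phi$ preserves the filtration and that the quotients are stable Higgs bundles, with slopes $\mu=(\mu_1,\dots,\mu_s)$.
\begin{enumerate}[(i)]
\item For $\tau$ outside a locally finite union of rational hyperplanes, $\cM_\tau$ has a minimiser if and only if $(E,\phi)$ is $\tau$-polystable, if and only if it is $\tau$-semistable.
\item There are weights $\tau$ arbitrarily close to $\mu$ for which $(E,\phi)$ is $\tau$-polystable. If $(E,\phi)$ is indecomposable, these weights contain a non-empty open set.
\end{enumerate}
\end{mainthm}

Finally we impose the hypotheses under which Cooper and Modin \cite{CM} construct moduli spaces of unstable bundles: the HN quotients are stable, and
\begin{equation}\tag{U}\label{U}
\dim\{f\in\End(E,\phi)\mid f(E^i)\subseteq E^{i-1}\text{ for all }i\}=\sum_{i<j}\dim\Hom\big((E_j,\phi_j),(E_i,\phi_i)\big).
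\end{equation}
This holds automatically if $s=2$ or if the right-hand side vanishes.

\begin{mainthm}[Existence and uniqueness near the HN type]\label{thmC}
Fix a HN type $\mu$. Let $B$ be a compact subset of the product of the moduli spaces of stable Higgs bundles of ranks $r_i$ and slopes $\mu_i$, on which the right-hand side of \eqref{U} is constant. There is an $\epsilon>0$ with the following property. If $|\tau-\mu|<\epsilon$, and $(E,\phi)$ has HN graded in $B$ and satisfies \eqref{U}, then the following are equivalent for its HN filtration:
\begin{enumerate}[(i)]
\item equation \eqref{eq:hitchin} has a solution;
\item $(E,\phi)$ is $\tau$-polystable;
\item $\deg_\tau F\le0$ for every Higgs subbundle $F$, with equality only for direct summands of $(E,\phi)$.
\end{enumerate}
The solution is then unique up to automorphisms of $(E,\phi)$.
\end{mainthm}

Within this class, unitary equivalence classes of solutions are thus in bijection with isomorphism classes of slope polystable objects. For instance, every non-split unstable Higgs bundle of rank two has exactly one solution up to automorphisms when $\tau_1-\mu_1$ is small and positive.

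\subsection*{Links with past and future work}
The closest result is that of Garc\'ia-Prada and Ruiz-Cases \cite{GR}. For $\phi=0$ they interpret \eqref{eq:hitchin} using the non-reductive moment maps of B\'erczi and Kirwan \cite{BK}, and they prove a correspondence under a positivity condition on the weights. Theorem \ref{thmC} can be read as a gauge-theoretic analogue of \cite[Thm 1.1]{BK}. Related non-convex problems in rank two have been studied through equations of Liouville type \cite{Gon,HLT}.

The principle that a difference of convex functionals should be tested on arcs, and not only on one-parameter subgroups, comes from the stability of pairs \cite{Pau,DR}. We use it together with an analogue for bundles of Tian's partial $C^0$ estimate (see \cite{DS}). That step borrows Donaldson's method of restricting the functional to a subvariety \cite{Don}, and the comparison of Uhlenbeck limits with Quot scheme limits due to Li and to \cite{GSTW}. Slopes of the Donaldson functional along one-parameter subgroups were computed by Hashimoto and Keller \cite{HK}.

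Our method needs $X$ to be projective, whereas the convex theory holds on compact K\"ahler manifolds. Outside the setting of Theorem \ref{thmC} we make no claim about uniqueness, nor about solutions which are not minimisers.

\subsection*{Structure of the paper}
Section \ref{sec:back} collects the tools we use. Section \ref{sec:finite} reduces the study of $\cM_\tau$ to finite dimensions. Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C} respectively.

\subsection*{Conventions}
The manifold $X$ is connected of dimension $n$. Its K\"ahler form $\omega$ is the Chern form of a metric on a very ample line bundle $\cO(1)$, and degrees are taken with respect to $\omega$. Functions are integrated against the probability measure $d\mathrm{vol}=\omega^n/\int\omega^n$. The sheaf $E$ is locally free of rank $r$, and $\phi\in H^0(\End E\otimes L)$. In Theorem \ref{thmA}, $L$ may be any Hermitian holomorphic vector bundle, for example $\Omega^1_X$. A \emph{linear curve} is a smooth complete intersection of $n-1$ members of $|\cO(1)|$, or $X$ itself if $n=1$.

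\section{Background}\label{sec:back}

We define the functional in Section \ref{ss:functional} and interpret jet subsheaves as degenerations in Section \ref{ss:models}. Section \ref{ss:tools} states the analytic results that we quote.

\subsection{The functional}\label{ss:functional}
Define the mean curvature $K^0_h$ and the Laplacian by
$$\ii F_h\wedge\omega^{n-1}=K_h^0\,d\mathrm{vol},\qquad \ii\partial\bar\partial f\wedge\omega^{n-1}=\Delta f\,d\mathrm{vol}.$$
Then $K_h=K^0_h+[\phi,\phi^*]$, where $[\phi,\phi^*]=\sum_a[\phi_a,\phi_a^*]$ in a unitary frame of $L$. Geodesics in the space of metrics have the form $he^{xv}$, with $v$ self-adjoint and $x\in\mathbb R$. We set $d(h,he^v)=\int|v|$.

For a path $h_x$ from $h_0$ to $h$, let
$$R(h)=\int_0^1\tr\big(h_x^{-1}\dot h_x\,\ii F_{h_x}\big)\,dx,\qquad \cD(h)=\int_XR(h)\wedge\omega^{n-1}.$$
For a linear curve $\Sigma$ put $\cD_\Sigma(h)=\int_\Sigma R(h)$. These integrals are independent of the path, and $\partial\bar\partial R(h)$ is a constant multiple of $\tr F_h^2-\tr F_{h_0}^2$. Moreover
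\begin{equation}\label{eq:simpson}
\cD(he^v)-\cD(h)=\int\tr(vK_h^0)+\int\langle\Upsilon(v)\bar\partial v,\bar\partial v\rangle_h ,
\end{equation}
where $\Upsilon(v)$ is a positive operator depending smoothly on $v$ \cite{Don,Sim}. The functional $\cM=\cD+\int|\phi|_h^2$ has gradient $K_h$ and is convex along geodesics.

Let $\cL_i(h)=\int\log\det(h_{0,i}^{-1}h_i)$, where $h_i$ is the metric induced on $E_i$ over the open set where the $E^j$ are subbundles. The integrand is bounded, and the gradient of $\cL_i$ is $\pi_i$. We define
$$\cM_\tau=\cM-\sum_i\tau_i\cL_i .$$
The sum $\sum\tau_i\cL_i$ is Lipschitz for $d$, with constant $|\tau|=(\sum r_i\tau_i^2)^{1/2}$.

For $a\in\Aut$ the difference $\cM_\tau(a^*h)-\cM_\tau(h)$ is independent of $h$ and additive in $a$. Hence $\cM_\tau$ is $\Aut$-invariant whenever it is bounded below.

\subsection{Models}\label{ss:models}
Let $E[t]$ be the pull-back of $E$ to $X\times\mathbb A^1$. Setting $Z=\cE/E[t]$ identifies jet subsheaves with the $\phi$-invariant reflexive sheaves $\cE$ such that $E[t]\subseteq\cE\subseteq t^{-N}E[t]$ for some $N$. We call $\cE$ the \emph{model} of $Z$. Here $\mathbb A^1$ may equally be replaced by a small or formal disc.

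The jet subsheaf $Z$ is a product exactly when $a\cE=E[[t]]$ for some $a\in\Aut(\CC((t)))$. Indeed such an $a$ has no pole, and can be truncated to a polynomial.

A model is locally free outside a set of codimension at least three. It is therefore locally free along $\Sigma\times\{0\}$ for a general linear curve $\Sigma$.

\begin{rk}[Comparison with the convex case]
The quotients $Z^{(a)}=(Z\cap E\jet a)/(Z\cap E\jet{a-1})$ are Higgs subsheaves of $E$, and $\rank(Z\cap E^i\jet N)\le\sum_a\rank(Z^{(a)}\cap E^i)$. If $\tau$ is increasing this gives $\deg_\tau Z\le\sum_a\deg_\tau Z^{(a)}$. In that case $\tau$-semistability is the classical slope condition.
\end{rk}

\subsection{Analytic tools}\label{ss:tools}
We use the following known results.
\begin{enumerate}[(T1)]
\item \emph{Regularity} \cite[Prop 1]{BS}. Uniform bounds on $h$, $h^{-1}$ and $K^0_h$ give a $C^{1,\alpha}$ bound on $h$, and hence $W^{2,p}$ bounds for all $p<\infty$.
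\item \emph{Uhlenbeck compactness} \cite[\S5]{UY}, see also \cite[\S2]{Sib}. Take a sequence of integrable unitary connections with $\|F\|_{L^2}$ and $\sup|K^0|$ bounded, and fix $p>2n$. There is a closed set $S$ of Hausdorff dimension at most $2n-4$ (empty if $n=1$) such that, after unitary identifications, a subsequence converges weakly in $W^{1,p}_{\mathrm{loc}}(X\setminus S)$.
\item \emph{Quillen metrics} \cite{Qui,BGS}. For a Hermitian bundle $(G,h)$ on a curve $\Sigma$, the Quillen metric on $\det R\Gamma(G)$ is continuous in families. Under a change of $h$ in the direction $v$, the logarithm of the squared norm has derivative $\int_\Sigma\tr\big(v(\ii F_h+\frac12c_1(T_\Sigma))\big)$.
\item \emph{Logarithmic integrals.} If $\Delta f\ge-C$ then $\sup f\le\int f+C'$, by Green's formula. Hence $\int\log|w|^2=\log\|w\|^2+O(1)$ for the non-zero holomorphic sections $w$ of a fixed Hermitian bundle, where $\|\cdot\|$ is any norm.
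\end{enumerate}

Let $\Met_A$ be the set of smooth metrics with $\sup|K_h|_h\le A$.

\begin{lemma}[Standard estimates]\label{standard}
On $\Met_A$ the quantities $\sup|\phi|_h$, $\sup|K_h^0|$ and $\|F_h\|_{L^2}$ are bounded. The bounds depend on $(E,\phi)$ only through its Chern classes and bounds for the $\GL_r$-invariant polynomials of $\phi$. On a $d$-bounded subset of $\Met_A$, both $h$ and $h^{-1}$ are bounded in every $W^{2,p}$.
\end{lemma}

\begin{proof}
The Bochner formula gives $\Delta|\phi|^2\ge|[\phi,\phi^*]|^2-C|\phi|^2$. So $|[\phi,\phi^*]|\le C|\phi|$ at a maximum of $|\phi|$. If these maxima were unbounded, the tuples $\phi/|\phi|$ would accumulate at a non-zero tuple $\psi$ with $[\psi,\psi^*]=0$ on which all homogeneous invariants of positive degree vanish. This contradicts the Kempf--Ness theorem. The bound on $K^0_h$ follows, and the Chern--Weil formula then bounds $\|F_h\|_{L^2}$.

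If $h=h_0e^v$ then $\Delta\log\tr e^{\pm v}\ge-C$ by \cite[Lem 3.1]{Sim}. The last claim follows from (T4) and (T1).
\end{proof}

\begin{lemma}[Restriction to a curve]\label{restriction}
Let $\Sigma$ be a linear curve. On any set of metrics for which $\tr F_h^2$ is bounded in $L^1(X)$, and in $L^n$ near $\Sigma$, we have $\cD=\cD_\Sigma+O(1)$.
\end{lemma}

\begin{proof}
We may assume $n\ge2$. Write $[\Sigma]-\omega^{n-1}=\partial\bar\partial\gamma$, with $\gamma$ a multiple of the Levine form. It is smooth off $\Sigma$ and is $O(\rho^{4-2n}|\log\rho|)$ at distance $\rho$ from $\Sigma$, so $\gamma\in L^{n/(n-1)}$. Now $\cD_\Sigma-\cD$ is a constant multiple of $\int\gamma\wedge(\tr F_h^2-\tr F_{h_0}^2)$.
\end{proof}

\section{Reduction to finite dimensions}\label{sec:finite}

In Section \ref{ss:reg} we replace arbitrary metrics by metrics in $\Met_A$. In Section \ref{ss:FS} we compute the functional on Fubini--Study metrics. In Section \ref{ss:C0} we show that these approximate the metrics in $\Met_A$ with bounded error.

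\subsection{Regularisation}\label{ss:reg}

\begin{prop}[Reduction to bounded mean curvature]\label{reg}
Let $A>\max(\sup|K_{h_0}|,|\tau|+1)$. For every smooth metric $h'$ and every $\eta>0$ there is an $h\in\Met_A$ with
$$\cM_\tau(h)+d(h,h')\le\cM_\tau(h')+\eta .$$
\end{prop}

\begin{proof}
Put $\delta=\eta/A$. For $h=h'e^v$ let $\rho=(\delta^2+|v|^2)^{1/2}$. The space of Hermitian forms is non-positively curved, so $\rho$ is a smooth function of $h$ with positive definite Hessian. The functional $\cM+A\int\rho$ is therefore convex. Its critical points are the solutions of
\begin{equation}\label{eq:reg}
K_h+Av/\rho=0 .
\end{equation}
A solution lies in $\Met_A$ and is a minimiser. Comparing it with $h'$ gives $\cM(h)+A\,d(h,h')\le\cM(h')+\eta$, which implies the stated inequality.

We solve \eqref{eq:reg} by the continuity method, moving $h'$ along a smooth path. Since $\sup|K_{h_0}|<A$, there is a choice of $h'$ for which $h_0$ is a solution. The linearisation at a solution is the Hessian, which is elliptic, self-adjoint and positive. This gives openness.

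For closedness, comparison with $h_0$ gives $\cM(h)+A\,d(h,h_0)\le C$ along the path. Convexity gives $\cM(h)\ge\cM(h_0)-\sup|K_{h_0}|\,d(h,h_0)$. So $d(h,h_0)$ is bounded, and we conclude by Lemma \ref{standard} and elliptic regularity.
\end{proof}

\subsection{Fubini--Study metrics}\label{ss:FS}
Fix a linear curve $\Sigma$ and an integer $k$ such that $E(k)$ is globally generated. Let $\cB\cong\GL_q$ be the variety of bases $\sigma=(\sigma_1,\dots,\sigma_q)$ of $H^0(E(k))$. The surjection $\sigma:\cO^q\to E(k)$ defines a quotient metric on $E(k)$, and hence a metric $h_\sigma$ on $E$.

The quotients $\cO_\Sigma^q\to G$ with the rank and degree of $E(k)|_\Sigma$ form a bounded family. We fix $l$ such that, for all of them, $H^1(G(l))=0$ and $H^0(\cO_\Sigma(l))^q\to H^0(G(l))$ is onto. Set $c=\chi(\cO_\Sigma(k+l))$.

We use the following polynomial maps from $\cB$ to finite-dimensional vector spaces.
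\begin{itemize}
\item For $0\le i<s$, $w_i(\sigma)$ is the tuple of top exterior products of the $\sigma_a$ in $H^0(\det((E/E^i)(k)))$. We set $w_s=1$.
\item $w_\phi(\sigma)$ is the tuple of the sections $\sigma_{a_1}\wedge\dots\wedge\sigma_{a_{r-1}}\wedge\phi\sigma_b$ of $\det(E(k))\otimes L$, with $a_1<\dots<a_{r-1}$.
\item $w_\Sigma(\sigma)$ is the tuple of maximal minors of $\sigma:H^0(\cO_\Sigma(l))^q\to H^0(E(k+l)|_\Sigma)$.
\end{itemize}
The maps $w_i$ and $w_\Sigma$ do not vanish on $\cB$, and $|\phi|_{h_\sigma}=|w_\phi|/|w_0|$ pointwise on $X$.

Let $\Psi=[w_0:w_\phi]$, an $\Aut$-invariant morphism from $\cB$ to a projective space. It takes values in the Zariski open set $Q$ of points $[w:w']$ such that:
\begin{enumerate}[(a)]
\item the entries of $w$ have no common zero on $\Sigma$;
\item $w$, viewed as an alternating $r$-linear map on $\CC^q$, has non-zero contraction with every non-zero vector.
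\end{enumerate}
We call a subset of $\cB$ \emph{tame} if its image is relatively compact in $Q$ for the complex topology.

\begin{prop}[The functional on a tame set]\label{FS}
On a tame set we have $\cD(h_\sigma)=\cD_\Sigma(h_\sigma)+O(1)$ and $(\cD-\sum\tau_i\cL_i)(h_\sigma)=\cN_\tau(\sigma)+O(1+|\tau|)$, where
$$\cN_\tau=-\log\|w_\Sigma\|^2+c\log\|w_0\|^2+\sum_i\tau_i\log\frac{\|w_{i-1}\|^2}{\|w_i\|^2}.$$
A tame set on which $d(h_\sigma,h_0)$ is bounded is relatively compact in $\cB$.
\end{prop}

\begin{proof}
The basis $\sigma$ defines a map $f$ from $X$ to a Grassmannian, with Pl\"ucker coordinates $w_0$. The Chern forms of $E(k)$ are pull-backs under $f$ of fixed real forms $\alpha$ of type $(j,j)$. For large $C$ the forms $C\omega_{\mathrm{Gr}}^j\pm\alpha$ are strongly positive, and $\int f^*\omega_{\mathrm{Gr}}^j\wedge\omega^{n-j}$ is independent of $\sigma$. So $\tr F_{h_\sigma}^2$ is bounded in $L^1(X)$. By (a), the maps $f$ form a relatively compact family near $\Sigma$. Lemma \ref{restriction} now gives the first claim.

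The tuple $w_i$ has pointwise norm one in the metric induced by $h_\sigma$. By (T4),
$$\cL_i(h_\sigma)=\log\|w_i\|^2-\log\|w_{i-1}\|^2+O(1).$$
On $\Sigma$ we have $\log\det(h_0^{-1}h_\sigma)=-\log\|w_0\|^2+O(1)$ pointwise, by (a). Integrating the variation formula in (T3), we find that the logarithm of the squared Quillen norm of $w_\Sigma(\sigma)$, computed with $h_\sigma$, is
$$\log\|w_\Sigma\|^2+\cD_\Sigma(h_\sigma)-c\log\|w_0\|^2+O(1).$$
This logarithm is a continuous function of the map $f|_\Sigma$, so it is bounded. The second claim follows.

Suppose finally that $d(h_\sigma,h_0)$ is bounded. Since $|\sigma_a|_{h_\sigma}\le1$, (T4) bounds each $\|\sigma_a\|$. It also bounds $\|w_0\|$ away from zero. Any limit tuple is then mapped into $Q$, so it is a basis by (b).
\end{proof}

\subsection{A partial $C^0$ estimate}\label{ss:C0}

\begin{prop}[Approximation at a fixed level]\label{C0}
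Let $h_\nu$ be a sequence in $\Met_A$. After passing to a subsequence, there are $k$, $\Sigma$ and a tame sequence $\sigma_\nu$ such that
$$d(h_\nu,h_{\sigma_\nu})=O(1),\qquad\cD(h_\nu)=\cD(h_{\sigma_\nu})+O(1).$$
\end{prop}

\begin{proof}
By Lemma \ref{standard} and (T2), we may assume that $(E,h_\nu)$ converges on $X\setminus S$ to a Hermitian holomorphic bundle $E_\infty$. Passing through a point is a condition of real codimension $2n-2$ on linear curves. So some linear curve $\Sigma_0$ misses $S$. The bundles $E_\infty$ and $E$ have the same degree on $\Sigma_0$.

Given a large $k$, let $\sigma_\nu$ be an $L^2(h_\nu)$-orthonormal basis of $H^0(E(k))$. Its members satisfy $\Delta|\sigma_{\nu,a}|^2\ge-C|\sigma_{\nu,a}|^2$, so they are uniformly bounded. A subsequence converges in $C^1_{\mathrm{loc}}(X\setminus S)$ to holomorphic sections of $E_\infty(k)$, which are orthonormal by dominated convergence. Let $W$ be their span, and let $\cQ$ be the cokernel of $W\otimes\cO\to E_\infty(k)$.

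\smallskip\noindent\emph{Step 1: for large $k$, the support of $\cQ$ has codimension at least two at each point of $\Sigma_0$.}
If $n=1$ then $W=H^0(E_\infty(k))$ by Riemann--Roch, so $\cQ=0$. Let $n\ge2$ and let $I$ be the ideal of $\Sigma_0$. Then $I^j/I^{j+1}=\cO_{\Sigma_0}(-j)^{b_j}$ with $b_j=\binom{j+n-2}{n-2}$. Set
$$P(k)=\sum_{j\ge0}b_j\,h^0(\Sigma_0,E_\infty(k-j)).$$
For large $k$, the $(n-1)$-st backward differences of $P(k)$ and of $h^0(E(k))$ both equal $\chi(E(k)|_{\Sigma_0})$. Hence $P(k)-\dim W=O(k^{n-2})$.

Take $x\in\Sigma_0$ with maximal ideal $\mathfrak m$, and let $J=\lfloor k/2\rfloor$. The sheaf $(\mathfrak m^J/I^J)\otimes E_\infty(k)$ is filtered by sums of the bundles $E_\infty(k-j)|_{\Sigma_0}(-(J-j)x)$ with $j<J$. Each of these twists has degree at least $k/2$. So for large $k$, independently of $x$, their $H^1$ vanishes and the map
$$H^0\big(E_\infty(k)/I^JE_\infty(k)\big)\longrightarrow\cQ/\mathfrak m^J\cQ$$
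is onto. It kills the image of $W$.

Since $X\setminus S$ is connected, no non-zero element of $W$ vanishes to infinite order along $\Sigma_0$. Filtering $W$ by order of vanishing therefore gives
$$\dim W\le P(k)-\dim\cQ/\mathfrak m^J\cQ .$$
If $\cQ$ had dimension at least $n-1$ at $x$, Noether normalisation for $\operatorname{gr}_{\mathfrak m}\cQ$ would give $\dim\cQ/\mathfrak m^J\cQ\ge\binom{J+n-2}{n-1}$. For large $k$ this is impossible.

Fix such a $k$, and choose a linear curve $\Sigma$ near $\Sigma_0$ which misses $S$ and the support of $\cQ$.

\smallskip\noindent\emph{Step 2: the distance.}
Write $h_{\sigma_\nu}=h_\nu e^{v_\nu}$, so that $e^{-v_\nu}=\sum_a\sigma_{\nu,a}\otimes\sigma_{\nu,a}^*$. Since $W$ generates near $\Sigma$, both $v_\nu$ and $\bar\partial v_\nu$ are bounded there. On all of $X$ we have $v_\nu\ge-C$.

The function $-\tr v_\nu=\log|w_0(\sigma_\nu)|^2_{h_\nu}$ has Laplacian at least $-C$ and is bounded near $\Sigma$. By (T4), $\int\tr v_\nu\le C$. Hence $\int|v_\nu|\le C$.

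\smallskip\noindent\emph{Step 3: tameness.}
We may assume that $w_0(\sigma_\nu)/\|w_0(\sigma_\nu)\|$ has a limit $w$. Near a point of $\Sigma$, choose $r$ limit sections forming a frame. The corresponding entry of $w_0(\sigma_\nu)$ has no zeros on a fixed neighbourhood, and the ratios of the other entries to it converge there. That entry of $w$ is thus not identically zero, and by Hurwitz's theorem it has no zeros on the neighbourhood. This gives (a).

It also shows that $w$ is locally the Pl\"ucker tuple of the limit sections, up to a unit. These sections are linearly independent, which gives (b). Finally $|\phi|_{h_{\sigma_\nu}}$ is bounded near $\Sigma$ by Lemma \ref{standard}, so $\|w_\phi\|\le C\|w_0\|$.

\smallskip\noindent\emph{Step 4: the functional.}
Lemma \ref{restriction} gives $\cD(h_\nu)=\cD_\Sigma(h_\nu)+O(1)$. Formula \eqref{eq:simpson} on $\Sigma$, based at $h_{\sigma_\nu}$, gives $\cD_\Sigma(h_\nu)=\cD_\Sigma(h_{\sigma_\nu})+O(1)$. Proposition \ref{FS} completes the proof.
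\end{proof}

\section{The correspondence for arbitrary weights}\label{sec:A}

We relate arcs in $\cB$ to jet subsheaves in Section \ref{ss:arcs} and prove Theorem \ref{thmA} in Section \ref{ss:proofA}. Section \ref{ss:ex} contains the example.

\subsection{Arcs}\label{ss:arcs}
A \emph{tame arc} is a holomorphic map $\sigma(t)$ from a punctured disc to $\cB$, meromorphic at $0$, such that $\Psi(\sigma(t))$ has a limit in $Q$.

Rescaling $\sigma$ changes neither $\Psi$, nor $\cN_\tau$, nor the image of $\sigma$ in the quasi-projective variety $\cB/\Aut$. After multiplying by a power of $t$, we may therefore assume that the sheaf generated by the $\sigma_a(t)$ contains $E(k)[t]$. Let $\cE(k)$ be its reflexive hull, and let $Z=\cE/E[t]$.

\begin{lemma}[Slope along an arc]\label{arc}
The sheaf $Z$ is a jet subsheaf, and
$$\cN_\tau(\sigma(t))=\deg_\tau Z\cdot\log|t|^2+O(1).$$
It is a product if and only if the image of $\sigma(t)$ in $\cB/\Aut$ has a limit as $t\to0$.
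\end{lemma}

\begin{proof}
Let $p_i$ and $p_\Sigma$ be the orders of the poles of $w_i$ and $w_\Sigma$ at $t=0$. Near a point of $\Sigma\times\{0\}$, some entry of $w_0$ is $t^{-p_0}$ times a unit, and no entry of $w_0$ or $w_\phi$ has a larger pole. By Cramer's rule the corresponding $r$ sections form a local basis of $\cE(k)$, in which $\phi$ is regular. So $\phi$ preserves $\cE$ in codimension one, and hence everywhere.

Computing lengths at the generic point of $X\times\{0\}$ gives $\rank Z_i=p_{i-1}-p_i$ and $\rank Z=p_0$. Near $\Sigma$, the sheaf $Z$ is the cokernel of an injection of vector bundles of equal rank. It is thus Cohen--Macaulay, and so locally free over $\cO_X$ there.

By the choice of $l$, the sections $\sigma_a(t)\cdot H^0(\cO_\Sigma(l))$ generate $H^0(\cE(k+l)|_\Sigma)$, and the relevant groups $H^1$ vanish. Hence
$$p_\Sigma=\chi(Z(k+l)|_\Sigma)=\deg Z+c\rank Z .$$
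This gives the formula.

If $a\cE=E[[t]]$, then $a\sigma$ is regular at $0$ with $w_0(a\sigma)(0)\ne0$. Its value at $0$ is a basis by (b), so the image of $\sigma(t)$ in $\cB/\Aut$ has a limit. Conversely, suppose that the limit exists. Since $\cB\to\cB/\Aut$ is smooth, $a\sigma\in\cB(\CC[[t]])$ for some $a\in\Aut(\CC((t)))$. Then $a\cE=E[[t]]$.
\end{proof}

\begin{prop}[Asymptotics along a sequence]\label{asymptotics}
Let $h_\nu$ be a sequence in $\Met_A$. After passing to a subsequence, there are jet subsheaves $Z^1,\dots,Z^e$ and numbers $\lambda_{\nu j}\ge0$ such that, for all weights $\tau$,
$$\cM_\tau(h_\nu)=-\sum_j\lambda_{\nu j}\deg_\tau Z^j+O(1+|\tau|),\qquad
\bar d(h_\nu)\le C+C\sum_{Z^j\text{ not a product}}\lambda_{\nu j}.$$
\end{prop}

\begin{proof}
Take $\sigma_\nu$ as in Proposition \ref{C0}. By Lemma \ref{standard} and Proposition \ref{FS}, we have $\cM_\tau(h_\nu)=\cN_\tau(\sigma_\nu)+O(1+|\tau|)$.

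Fix a projective completion of $\cB/\Aut$. By resolution of singularities, $\cB$ has a smooth projective completion $Y$ with normal crossings boundary such that:
\begin{itemize}
\item $\Psi$, the projectivisations $[w_i]$ and $[w_\Sigma]$, and the map to the completion of $\cB/\Aut$ all extend to $Y$;
\item the preimage $Y_\infty$ of the boundary of $\cB/\Aut$ is a divisor.
\end{itemize}
We may assume that $\sigma_\nu\to y\in Y$. Then $\Psi(y)\in Q$. Choose coordinates near $y$ in which the boundary is $z_1\cdots z_e=0$. Each of $w_i$ and $w_\Sigma$ is then a Laurent monomial in $z_1,\dots,z_e$ times a nowhere vanishing holomorphic vector.

A small disc transverse to $\{z_j=0\}$, at a general point near $y$, is a tame arc. Let $Z^j$ be its jet subsheaf. Lemma \ref{arc} identifies the exponents of the monomials, so that near $y$
$$\cN_\tau=\sum_j\deg_\tau Z^j\cdot\log|z_j|^2+O(1+|\tau|).$$
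The first formula follows, with $\lambda_{\nu j}=-\log|z_j(\sigma_\nu)|^2$.

Identify $\cB$ with $\GL_q$, and set $\varrho(\sigma)=\inf_{a\in\Aut}(\|a\sigma\|+\|(a\sigma)^{-1}\|)$. Then $\bar d(h_\sigma)\le C+C\log\varrho(\sigma)$. The function $\varrho$ on $\cB/\Aut$ is semialgebraic and locally bounded. By the \L ojasiewicz inequality it is bounded by a power of the inverse distance to the boundary. So near $y$ we have $\log\varrho\le C-C\sum\log|z_j|^2$, the sum being over those $j$ with $\{z_j=0\}\subseteq Y_\infty$. For these $j$, Lemma \ref{arc} shows that $Z^j$ is not a product.
\end{proof}

\subsection{Proof of Theorem \ref{thmA}}\label{ss:proofA}

\begin{proof}[Proof of necessity in (i) and (ii)]
Let $Z$ be a jet subsheaf with model $\cE$. Choose $\Sigma$ such that $\cE$ is locally free along $\Sigma\times\{0\}$, and $k$ such that $\cE(k)$ is globally generated. Let $\sigma(t)$ be a $\CC[t]$-basis of $H^0(\cE(k))$. It reduces at $t=0$ to linearly independent generators of a torsion-free sheaf, and $\phi$ preserves $\cE$. So it is a tame arc.

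Locally each $\phi\sigma_b$ is a combination of the $\sigma_a$ with regular coefficients. Hence $|\phi|_{h_{\sigma(t)}}$ is bounded as $t\to0$. Proposition \ref{FS} and Lemma \ref{arc} give
$$\cM_\tau(h_{\sigma(t)})=\deg_\tau Z\cdot\log|t|^2+O(1).$$
A lower bound on $\cM_\tau$ therefore forces $\deg_\tau Z\le0$.

Suppose that $\cM_\tau\ge\delta\bar d-C$ and $\deg_\tau Z=0$. Then $\bar d(h_{\sigma(t)})$ is bounded. By the last claim of Proposition \ref{FS}, the arc stays in a compact subset of $\cB/\Aut$. Being algebraic it has a limit there, so $Z$ is a product.
\end{proof}

\begin{proof}[Proof of sufficiency in (i) and (ii), and of (iv)]
Fix a bounded set of weights, and choose $A$ as in Proposition \ref{reg} for all of them. The \emph{type} of $Z$ consists of $\deg Z$, the ranks $\rank Z_i$, and whether or not $Z$ is a product. There are countably many types. Choose increasing finite sets $\mathcal S_\nu$ of jet subsheaves whose union represents them all.

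We claim that for some $\nu$, the polystability condition on $\mathcal S_\nu$ implies the inequality in (ii). If not, then for each $\nu$ there is a weight $\tau_\nu$ which satisfies the condition but not the inequality. Choose $0<\delta_\nu\le1$ with $\nu\delta_\nu\le-\deg_{\tau_\nu}Z$ for all $Z\in\mathcal S_\nu$ which are not products. There are metrics with
$$\cM_{\tau_\nu}(h_\nu)\le\delta_\nu\bar d(h_\nu)-\nu .$$
Since $\delta_\nu\le1$, Proposition \ref{reg} allows us to take $h_\nu\in\Met_A$.

Apply Proposition \ref{asymptotics}. For large $\nu$ the types of all the $Z^j$ occur in $\mathcal S_\nu$. Write $\Lambda_\nu$ for the sum of the $\lambda_{\nu j}$ over the $Z^j$ which are not products. Then
$$\nu\delta_\nu\Lambda_\nu-C\le\cM_{\tau_\nu}(h_\nu)\le C\delta_\nu\Lambda_\nu+C-\nu ,$$
which is absurd for large $\nu$.

The same argument with $\delta_\nu=0$ shows that, for some $\nu$, the semistability condition on $\mathcal S_\nu$ implies a lower bound. Together with necessity, this proves (i), (ii) and (iv).
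\end{proof}

\begin{proof}[Proof of (iii)]
By Proposition \ref{reg} there is a minimising sequence in $\Met_A$. By (ii) and $\Aut$-invariance we may take it to be $d$-bounded. By Lemma \ref{standard}, a subsequence converges in $C^1$ to a metric $h$ which lies in every $W^{2,p}$.

Formula \eqref{eq:simpson} shows that $\cM_\tau$ is continuous in $C^1$. So $h$ minimises it among $W^{2,p}$ metrics for $p>2n$, and solves \eqref{eq:hitchin} almost everywhere. Where the $E^i$ are subbundles the $\pi_i$ are smooth functions of $h$, and elliptic regularity applies.
\end{proof}

\subsection{Subsheaves do not suffice}\label{ss:ex}

\begin{example}[A slope stable object which is not $\tau$-semistable]\label{ex}
On $\mathbb P^1$ with affine coordinate $z$, let $L=\cO(1)$ and $E=\bigoplus_{i=1}^4\cO(\mu_i)$, where $\mu_1>\dots>\mu_4$. In the standard frame $e_1,\dots,e_4$ set
$$\phi=\begin{pmatrix}0&z&0&1\\0&0&1&0\\0&0&z&0\\0&0&0&z\end{pmatrix}.$$
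The HN filtration is the standard flag. Let $\tau=\mu+\theta$, where $\theta=\epsilon(3,0,-1,-2)$ and $0<\epsilon<1/3$.

We first show that $\deg_\tau F<0$ for every Higgs subbundle $0\ne F\ne E$. Let $S=\{i\mid F_i\neq0\}$, so that
$$\deg_\tau F=\sum_{i\in S}(\deg F_i-\mu_i)-\sum_{i\in S}\theta_i .$$
If this is non-negative then $F_i=E_i$ for all $i\in S$, and either $1\notin S$ or $S=\{1,3,4\}$.

Suppose that $1\notin S$. Then $F\cap E^2=0$, because $\phi$ maps $E^2$ into $E^1$ with kernel $E^1$. So $\phi=z$ on $F$, and the fibre of $F$ at $0$ lies in $\ker\phi(0)$, which is the fibre of $E^2$. This is impossible, since $F\to E/E^2$ is injective on fibres.

Suppose that $S=\{1,3,4\}$. Then $E/E^1=E_2\oplus F/E^1$, and $\phi$ acts on the summands by $0$ and $z$. So $\phi(0)$ vanishes on $E/E^1$, which is false.

Now let $\cE$ be the image of $E[t]$ under the upper triangular matrix with columns
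$$f_1=t^{-1}e_1,\quad f_2=t^{-1}e_2+t^{-2}e_1,\quad f_3=e_3,\quad f_4=t^{-2}e_4+t^{-1}e_3 .$$
It contains $E[t]$. It is a model, because
$$\phi f_1=0,\quad\phi f_2=zf_1,\quad\phi f_3=zf_3+tf_2-f_1,\quad\phi f_4=zf_4+f_2 .$$
Its jet subsheaf has $Z_i=E_i\jet{m_i}$ with $m=(1,1,0,2)$. Hence $\deg_\tau Z=-\sum\theta_im_i=\epsilon>0$, and $\cM_\tau$ is unbounded below.
\end{example}

\section{Filtrations with stable quotients}\label{sec:B}

From now on $X$ is a curve, $L$ is a line bundle, and the $E^i$ are Higgs subbundles with stable quotients. In this section we put the extension data into a normal form and deduce Theorem \ref{thmB}.

Set $\theta_i=r_i(\tau_i-\mu_i)$, so that $\sum\theta_i=0$. By stability of the $E_i$, every jet subsheaf has $\deg_\mu Z\le0$. Equality holds exactly when $Z_i=E_i\jet{m_i}$ for some integers $m_i\ge0$. We then call $Z$ \emph{tight of type $m$}, and we have
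\begin{equation}\label{eq:tight}
\deg_\tau Z=-\sum_i\theta_im_i .
\end{equation}

\subsection{A normal form}
Let $D''=\bar\partial+\phi$. A smooth splitting of the filtration gives $D''=D_0''+\beta$, where $D_0''$ is the operator of the graded Higgs bundle and $\beta=(\beta_{ij})_{i<j}$ is strictly upper triangular. These operators act on endomorphisms by commutators. Fix a total order on the pairs $i<j$ along which $j-i$ is non-decreasing.

Let $T_{ij}$ be the space of entries $(D''\xi)_{ij}$, where $\xi$ is smooth and strictly upper triangular and all earlier entries of $D''\xi$ vanish. It depends only on the earlier entries of $\beta$. If $\beta_{ij}=(D''\xi)_{ij}$ for such a $\xi$, then changing the splitting by $1-\xi$ kills $\beta_{ij}$ and preserves the earlier entries.

By induction we may therefore assume that, for each pair, either $\beta_{ij}=0$ or $\beta_{ij}\notin T_{ij}$. This is a version of Belitskii's normal form for matrix problems \cite{Bel}. We fix such a splitting, and call $(i,j)$ an \emph{arrow} if $\beta_{ij}\neq0$.

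By a dimension count, \eqref{U} says that each non-zero morphism of Higgs bundles $E_j\to E_i$, with $i<j$, is the first non-zero entry of a strictly upper triangular endomorphism of $(E,\phi)$. Subtracting such endomorphisms from $\xi$ removes its entries before $(i,j)$. So under \eqref{U}, the space $T_{ij}$ is the image of $D_0''$ on $\Hom(E_j,E_i)$.

\begin{lemma}[Types of tight jet subsheaves]\label{types}
Let $Z$ be tight of type $m$.
\begin{enumerate}[(i)]
\item If $m_i=m_j$ for every arrow $(i,j)$, then $Z$ is a product.
\item Otherwise, the first arrow with $m_i\ne m_j$ has $m_i>m_j$.
\item Under \eqref{U}, every arrow has $m_i\ge m_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The model $\cE$ is filtered with quotients $t^{-m_i}E_i[t]$. We split this filtration algebraically over affine open subsets of $X$, and patch the splittings by a partition of unity. This writes the smooth sections of $\cE$ as $u\,t^{-m}E[t]$. Here $u=1+\xi$, where $\xi$ is strictly upper triangular and a Laurent polynomial in $t$.

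Define $\beta'$ by $u^{-1}\circ D''\circ u=D_0''+\beta'$. Then $D''\xi=u(\beta'-\beta)$, and each $t^{m_i-m_j}\beta'_{ij}$ is polynomial in $t$. We may replace $u$ by $u(1-\eta)$ whenever $\eta$ is strictly upper triangular and $t^m\eta t^{-m}$ is polynomial.

Suppose that $\beta'$ agrees with $\beta$ before the entry $(i,j)$. Then $\beta'_{ij}-\beta_{ij}$ has coefficients in $T_{ij}$. If $(i,j)$ is an arrow, the constant term of $\beta'_{ij}$ is therefore non-zero, and so $m_i\ge m_j$. In all cases
$$\beta'_{ij}-\beta_{ij}\in t^{m_j-m_i}T_{ij}[t].$$
In each of the following two situations, an allowed $\eta$ removes this difference without affecting the earlier entries.
\begin{itemize}
\item If \eqref{U} holds, we take $\eta$ concentrated in the entry $(i,j)$.
\item If the earlier entries of $\beta$ commute with $t^m$, then each element of $T_{ij}$ comes from a matrix whose non-zero entries $(a,b)$ all have $m_a-m_b=m_i-m_j$. We take $\eta$ to be $t^{m_j-m_i}$ times a polynomial with such coefficients.
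\end{itemize}
Induction now gives (iii) and (ii). In case (i) we reach $\beta'=\beta$. Then both $u$ and $t^{-m}$ are automorphisms over $\CC[t^{\pm1}]$, so $Z$ is a product.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
Fix a large ball of weights centred at $\mu$, and let $\mathcal S$ be the finite set given by Theorem \ref{thmA} (iv).

\begin{proof}[Proof of (i)]
Remove from the ball the zero sets of those functions $\tau\mapsto\deg_\tau Z$, for $Z\in\mathcal S$, which are not identically zero. If the function is identically zero, then $Z$ is tight with all $m_i$ equal, so it is a product by Lemma \ref{types}. For the remaining weights, semistability thus implies polystability. By Theorem \ref{thmA}, polystability gives a minimiser, and a minimiser gives semistability.
\end{proof}

\begin{proof}[Proof of (ii)]
List the arrows $(i_a,j_a)$ in order. Let $\theta=\sum_ac_a(e_{i_a}-e_{j_a})$, where $c_a=\epsilon^a$ and the $e_i$ are the standard basis of $\mathbb R^s$. For small $\epsilon>0$, the members of $\mathcal S$ which are not tight have $\deg_\tau Z<0$.

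The tight ones have $\deg_\tau Z=-\sum_a c_a(m_{i_a}-m_{j_a})$. By Lemma \ref{types}, either this is negative for small $\epsilon$, or it vanishes term by term and $Z$ is a product. So $(E,\phi)$ is $\tau$-polystable, and remains so when the $c_a$ are perturbed slightly. If $(E,\phi)$ is indecomposable then the graph of arrows is connected, and these perturbations fill an open set of weights.
\end{proof}

\section{Weights near the HN type}\label{sec:C}

In this section the filtration is the HN filtration, and the hypotheses of Theorem \ref{thmC} are in force. Call $S\subseteq\{1,\dots,s\}$ \emph{closed} if $j\in S$ implies $i\in S$ for every arrow $(i,j)$. In the splitting of Section \ref{sec:B}, the sum $E_S=\bigoplus_{i\in S}E_i$ is then a Higgs subbundle. Write $\theta(S)=\sum_{i\in S}\theta_i$.

We show that each condition of Theorem \ref{thmC} is equivalent to
\begin{equation}\tag{$*$}\label{star}
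\theta(S)\ge0\text{ for all closed }S,\text{ with equality only if the complement }S^c\text{ is closed.}
\end{equation}
Section \ref{ss:alg} treats the two algebraic conditions, and Section \ref{ss:an} treats the equation.

\subsection{The algebraic conditions}\label{ss:alg}
Let $P_\tau$ be the polygon with vertices $(\rank E^i,\sum_{j\le i}r_j\tau_j)$. We take $\epsilon$ so small that $\tau$ is decreasing and that $P_\mu$ is the only possible HN polygon $P$ with $P_\mu\le P\le P_\tau$. The next lemma adapts Langton's algorithm \cite{Lan}.

\begin{lemma}[Reduction to tight jet subsheaves]\label{langton}
Suppose that $P_\mu\le P_\tau$. If $Z$ is not tight, then $\deg_\tau Z<\deg_\tau Z'$ for some tight $Z'$.
\end{lemma}

\begin{proof}
Let $\cE$ be the model of $Z$. The subsheaves $\cE^i=\cE\cap E^i[t^{\pm1}]$ restrict to Higgs subsheaves of the special fibre $\cE_0$, with the ranks and degrees of the $E^i$. So the HN polygon of $\cE_0$ lies on or above $P_\mu$.

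If it equals $P_\mu$, then these subsheaves form the HN filtration of $\cE_0$. Each $\cE^i/\cE^{i-1}$ then has a semistable special fibre. For a suitable $m_i$, the sheaf $t^{-m_i}E_i[t]$ maps into $\cE^i/\cE^{i-1}$ and the map is non-zero at $t=0$. By stability of $E_i$ it is an isomorphism. So in this case $Z$ is tight.

Since $Z$ is not tight, the HN polygon of $\cE_0$ has a vertex above $P_\tau$. Thus some Higgs subbundle $F\subset\cE_0$ satisfies $\deg F\ge P_\tau(\rank F)+\delta$, where $\delta>0$ depends only on $\tau$. Replace $\cE$ by the preimage of $F$ in $t^{-1}\cE$. This adds $\deg F$ to $\deg Z$. It adds to each $\rank Z_i$ a number between $0$ and $r_i$, and these numbers have sum $\rank F$. Hence $\deg_\tau Z$ increases by at least $\delta$.

It remains to see that the process stops. Let $\kappa_1\ge\dots\ge\kappa_r\ge0$ be the sizes of the Jordan blocks of $t$ on the generic fibre of $Z$. The filtration with quotients $Z^{(a)}\subseteq E$ gives
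$$\deg Z\le\sum_aP_\mu(\rank Z^{(a)})=\sum_{j=1}^r\kappa_j\big(P_\mu(j)-P_\mu(j-1)\big).$$
At each step exactly $\rank F$ of the $\kappa_j$ increase, each by one. So the right-hand side increases by at most $P_\mu(\rank F)\le\deg F-\delta$, while the left-hand side increases by $\deg F$. This can happen only finitely often.
\end{proof}

\begin{prop}[Jets reduce to subbundles]\label{algebraic}
Condition \eqref{star} implies conditions (ii) and (iii) of Theorem \ref{thmC}, and (iii) implies \eqref{star}.
\end{prop}

\begin{proof}
Assume \eqref{star}. The sets $\{1,\dots,i\}$ are closed, so $P_\mu\le P_\tau$. Let $Z$ be tight of type $m$. The sets $S_a=\{i\mid m_i\ge a\}$ are closed by Lemma \ref{types} (iii), and \eqref{eq:tight} gives $\deg_\tau Z=-\sum_{a\ge1}\theta(S_a)\le0$.

If equality holds, then every $S_a^c$ is closed. So $m_i=m_j$ for all arrows, and $Z$ is a product. If in addition $Z$ is a subbundle $F$ of $E$, then $E=F\oplus E_{S_1^c}$. By Lemma \ref{langton}, jet subsheaves which are not tight have $\deg_\tau Z<0$. This proves (ii) and (iii).

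Assume (iii), and let $S$ be closed. Then $\theta(S)=-\deg_\tau E_S\ge0$. If equality holds, $E_S$ has a complement. HN filtrations are compatible with direct sums, so this complement is tight, and its type is the indicator function of $S^c$. By Lemma \ref{types} (iii), $S^c$ is closed.
\end{proof}

\subsection{The solutions}\label{ss:an}
From now on we split the filtration orthogonally, using a solution $h$ of \eqref{eq:hitchin}. The decomposition $D''=D_0''+\beta$ refers to this splitting, while arrows and the subbundles $E_S$ keep their meaning. Let $D'=\partial_h+\phi^*$.

We normalise the $L^2$ norm of forms so that the Chern--Weil formula reads
$$\|D''(\pi_1+\dots+\pi_i)\|^2=\theta_1+\dots+\theta_i .$$
Taking differences gives
\begin{equation}\label{eq:CW}
\theta_i=\sum_j\|\beta_{ij}\|^2-\sum_j\|\beta_{ji}\|^2 .
\end{equation}
The following estimate takes the place of convexity.

\begin{lemma}[Almost orthogonality]\label{cross}
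Let $E$ and $E'$ carry solutions with the same weight, and let $\beta$ and $\beta'$ be their off-diagonal terms. Let $f_0$ and $f_+$ be smooth sections of $\Hom(E,E')$, with $f_0$ block diagonal and $f_+$ strictly upper triangular. Then
$$|\langle D''f_0,D''f_+\rangle|\le C(\sup|\beta|+\sup|\beta'|)\,\|D''f_0\|\,\|f_+\| .$$
\end{lemma}

\begin{proof}
The Bochner--Kodaira identity reads
$$\langle D'f,D'g\rangle-\langle D''f,D''g\rangle=\langle K_{h'}f-fK_h,g\rangle .$$
By \eqref{eq:hitchin}, its right-hand side vanishes for $f=f_0$. So $\|D'f_0\|=\|D''f_0\|$ and $\langle D''f_0,D''f_+\rangle=\langle D'f_0,D'f_+\rangle$.

Now $D'$ is the sum of a block diagonal operator $D_0'$ and of terms given by the adjoints of $\beta$ and $\beta'$. Hence $D'f_0$ is block lower triangular, and is orthogonal to $D_0'f_+$. Only the adjoint terms of $D'f_+$ contribute.
\end{proof}

\begin{lemma}[Solutions are nearly split]\label{compact}
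Consider a sequence of solutions with weights $\tau_\nu\to\mu$, on Higgs bundles whose HN gradeds converge to $G\in B$. After passing to a subsequence and making unitary identifications which respect the splittings, $\beta_\nu\to0$ uniformly. Moreover the coefficients of $D''_{0,\nu}$ converge uniformly to those of a graded Higgs bundle isomorphic to $G$.
\end{lemma}

\begin{proof}
By Lemma \ref{standard} and (T2), we may assume that the connections converge weakly in $W^{1,p}$ and that the Higgs fields converge uniformly. Choose local holomorphic frames which converge in $C^1$. In these frames the subbundles $E_\nu^i$ are holomorphic maps to a Grassmannian.

By the Chern--Weil formula, $\|\beta_\nu\|\to0$. So these maps have small energy on small discs, and a subsequence converges smoothly. The projections $\pi_i$ therefore converge in $C^1$, and $\sup|\beta_\nu|\to0$. After adjusting the identifications we may assume that the $\pi_i$ are independent of $\nu$.

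The limit is an orthogonal sum of Higgs bundles satisfying $K=\mu_i$, which are thus semistable. By semicontinuity, the $i$-th summand receives a non-zero morphism from the stable Higgs bundle $G_i$. The ranks and slopes agree, so this morphism is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Theorem \ref{thmA} and Proposition \ref{algebraic}, it remains to prove uniqueness and that (i) implies \eqref{star}. Arguing by contradiction, it suffices to prove each for large $\nu$ along a sequence as in Lemma \ref{compact}. We omit $\nu$ from the notation.

We use the following standard fact. Suppose that first order operators with a fixed injective symbol converge uniformly, and that their kernels have the same dimension as the kernel of the limit. Then the elliptic estimates on the orthogonal complements of the kernels hold with uniform constants.

\smallskip\noindent\emph{Uniqueness.}
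Let $h$ and $h'$ be two solutions, and apply Lemma \ref{compact} to both. Write the identity map $(E,h)\to(E,h')$ as $f=f_0+f_+$ in the two splittings. We may add to $f$ any strictly upper triangular endomorphism of $(E,\phi)$, and it remains an isomorphism. So we may assume that $f_+$ is orthogonal to the kernel of $D''$ on strictly upper triangular sections.

By \eqref{U} and the hypothesis on $B$, this kernel has the same dimension as in the limit. Hence $\|f_+\|\le C\|D''f_+\|$. Since $D''f_0=-D''f_+$, Lemma \ref{cross} gives
$$\|D''f_+\|^2\le o(1)\|D''f_+\|^2 .$$
So $f_+=0$, and then $\|D'f\|=\|D''f\|=0$. Thus $f^*f$ is parallel and commutes with $\phi$. It follows that $f(f^*f)^{-1/2}$ is an automorphism of $(E,\phi)$ carrying $h$ to $h'$.

\smallskip\noindent\emph{Condition (i) implies \eqref{star}.}
Let $S$ be closed, and set
$$p=\sum_{i\in S}\pi_i,\qquad a=p\beta(1-p),\qquad b=(1-p)\beta p .$$
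Then $D''p=b-a$, and $\theta(S)=\|a\|^2-\|b\|^2$ by \eqref{eq:CW}.

The subbundle $E_S$ is the graph of a strictly upper triangular map $\xi:pE\to(1-p)E$. By \eqref{U} we can move it by automorphisms, one entry at a time, until each entry of $\xi$ is orthogonal to $\ker D_0''$. Invariance of the graph under $D''$ means that
\begin{equation}\label{eq:graph}
D_0''\xi=-b-(1-p)\beta\xi+\xi\beta p+\xi a\xi .
\end{equation}
Each entry of the right-hand side involves only earlier entries of $\xi$. By induction, the uniform $W^{1,4}$ estimate for $D_0''$ gives $\sup|\xi|=o(1)$. Equation \eqref{eq:graph} then gives $\|\xi\|\le C\|b\|$ and $\|D''\xi+b\|\le o(1)\|b\|$.

Applying Lemma \ref{cross} with $f_0=p$ and $f_+=\xi$, we obtain
$$\|b\|^2=\langle D''p,b\rangle\le|\langle D''p,D''\xi\rangle|+o(1)\|D''p\|\,\|b\|\le o(1)(\|a\|+\|b\|)\|b\| .$$
So $\|b\|\le\frac12\|a\|$ for large $\nu$, and $\theta(S)\ge0$. If equality holds then $a=b=0$. In that case $(1-p)E$ is a Higgs subbundle, and $S^c$ is closed by Lemma \ref{types} (iii).
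\end{proof}

\end{document}
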